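\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bi}{\mathrm{bi}}

\title{The bi-pruning correspondence in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bi-pruned double Hurwitz numbers, introduced by Hahn, count the covers whose Hurwitz galaxy has no loop face of either colour. We show that they are related to double Hurwitz numbers by an explicit invertible change of variables, in every genus and with arbitrary branching away from $0$ and $\infty$. For simple branching, this gives product formulae for the multiplicities in both directions and corrects two terms of the original correspondence. We determine exactly which bi-pruned numbers vanish and prove their strong piecewise polynomiality, with sharp degrees. Finally, we express them through topological recursion by a finite formula, and prove that in general no spectral curve produces them directly.
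\end{abstract}

\maketitle

\section{Introduction}
Hurwitz numbers count branched covers of the Riemann sphere with prescribed ramification. Many covers arise from simpler ones by attaching tree-like pieces, and it is natural to separate the count of these pieces from the count of what remains. This paper carries out the separation explicitly when pieces may be attached over both $0$ and $\infty$.

\textbf{Double Hurwitz numbers.} The number $h_g(\mu,\nu)$ counts connected genus $g$ covers with profiles $\mu$ and $\nu$ over $0$ and $\infty$ and simple branching elsewhere. Goulden, Jackson and Vakil proved that it is piecewise polynomial \cite{GJV}. Johnson proved their conjectured strong form of this property, which specifies the degrees that occur, and showed that the homogeneous parts alternate in sign \cite{Joh}. Borot, Do, Karev, Lewa\'nski and Moskovsky proved that double Hurwitz numbers satisfy topological recursion \cite{BDKLM}.

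\textbf{Pruned Hurwitz numbers.} Do and Norbury restricted the count of single Hurwitz covers to branching graphs without leaves \cite{DN}, and Hahn extended this to double Hurwitz numbers \cite{Hah17}. Do and Karev observed that this one-sided pruning is the substitution $X=we^{-Q(w)}$, where $Q$ records the weights of the profile on the pruned side \cite[Section 2.3]{DK}. Further combinatorial models, and references to earlier work of Zvonkine and Irving, are given in \cite{FHK}.

\textbf{Bi-pruned Hurwitz numbers.} In \cite{Hah18}, Hahn prunes on both sides at once. His main result, Theorem 3.14, writes $h_g(\mu,\nu)$ as a sum of bi-pruned numbers over classes of gluing sequences, with multiplicities given by multiple sums. The converse relation is obtained only implicitly, from triangularity. He also proves piecewise polynomiality with an upper bound on the degree, and asks about the relation to topological recursion \cite[Proposition 4.1 and Remark 4.9]{Hah18}. To our knowledge, these results have not been strengthened since.

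In this work, we prove the following.
\begin{enumerate}
\item The bi-pruning correspondence is an explicit change of variables, with one explicit correction in genus $0$ (Theorem \ref{thm:main}). The branching away from $0$ and $\infty$ need not be simple.
\item For simple branching, the correspondence and its inverse are sums over forests with product weights, valid for all $(g,\mu,\nu)$ (Corollary \ref{cor:forest}).
\item We classify the non-zero bi-pruned numbers and prove the analogue of Johnson's theorem for them. In particular, Hahn's degree bound is attained in every chamber in which the numbers do not vanish identically (Theorem \ref{thm:poly}).
\item The bi-pruned generating series are computed by a finite formula from the topological recursion of \cite{BDKLM}. For generic weights, they are themselves the output of the recursion on some spectral curve only in the case of single Hurwitz numbers (Theorem \ref{thm:TR}).
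\end{enumerate}
Our change of variables is a coupled, two-sided version of the substitution of Do and Karev. The weights for non-simple branching are those of weighted Hurwitz theory \cite{ACEH}. The tools are classical: inclusion--exclusion by marking, and Lagrange inversion \cite{FS}. The point is to prove the inverse correspondence first, since it involves only one layer of loop faces.

\subsection{Structure of the paper}
Section \ref{sec:pre} fixes notation and recalls known results. Section \ref{sec:main} states the correspondence and compares it with \cite{Hah18}. Section \ref{sec:struc} treats polynomiality and topological recursion. The results of Section \ref{sec:main} are proved in Section \ref{sec:proof}, which is independent of Section \ref{sec:struc}.

\section{Preliminaries}\label{sec:pre}
We write $[m]=\{1,\dots,m\}$. Throughout, $\mu$ and $\nu$ are ordered partitions of $d\ge1$, of lengths $m$ and $n$, and $b=2g-2+m+n$. We abbreviate $p_\mu=\prod_ip_{\mu_i}$.

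Fix $r\ge1$ and consider a connected cover of $\mathbb P^1$ that is unramified outside $0$, $\infty$ and the $r$-th roots of unity. The preimage of the oriented unit circle is a directed graph. Its faces are white or black according to whether they lie over $0$ or $\infty$. By Riemann's existence theorem, the cover is equivalent to the following datum (compare \cite[Chapter 1]{LZ}).

\begin{definition}
A \emph{galaxy} is a triple $\Gamma=(E,\alpha,\beta)$. Here $E$ is a finite non-empty set of \emph{edges}, each with a \emph{phase} in $\mathbb Z/r\mathbb Z$, and $\alpha,\beta$ are permutations of $E$ that raise the phase by one and generate a transitive group. An isomorphism is a bijection of edges that respects phases, $\alpha$ and $\beta$.

The cycles of $\alpha$ are the \emph{white faces} and those of $\beta$ are the \emph{black faces}. A face with $rs$ edges has \emph{perimeter} $s$. The cycles of $\beta^{-1}\alpha$ are the \emph{vertices}; a $k$-cycle consists of the edges entering a $2k$-valent vertex. We let $b_i$ be the sum of $k-1$ over the vertices of phase $i$.
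\end{definition}

The white and black perimeters form the profiles $\mu$ and $\nu$. The genus is determined by the Riemann--Hurwitz formula $\sum_ib_i=2g-2+m+n$. We set
\[
F_g(p,q)=\sum_{\Gamma}\frac{1}{|\Aut\Gamma|}\prod_{i=1}^rc_i^{b_i}\prod_{A\text{ white}}p_{\per A}\prod_{A\text{ black}}q_{\per A},
\]
where $\Gamma$ runs over the isomorphism classes of galaxies of genus $g$.

A galaxy is \emph{simple} if $r=b$ and every $b_i$ equals $1$. These are the Hurwitz galaxies of \cite{Hah18}. The number $h_g(\mu,\nu)$ counts simple galaxies of type $(g,\mu,\nu)$ with labelled faces, each with weight $1/|\Aut\Gamma|$. For $b=0$ the only cover is $z\mapsto z^d$, and $h_0((d),(d))=1/d$.

The \emph{walls} in the cone $\{(\mu,\nu)\in\mathbb R_{>0}^{m+n}:|\mu|=|\nu|\}$ are the hyperplanes $\sum_{i\in I}\mu_i=\sum_{j\in J}\nu_j$, for non-empty proper subsets $I\subset[m]$ and $J\subset[n]$. The components of their complement are the \emph{chambers}. Put
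\[
\mathcal S(u)=\frac{\sinh(u/2)}{u/2},\qquad\frac1{\mathcal S(u)}=\sum_{k\ge0}\gamma_ku^{2k},
\]
and recall that $(-1)^k\gamma_k>0$.

\begin{theorem}[\cite{GJV,Joh}]\label{thm:joh}
On each chamber there are homogeneous functions $V_j$ of degree $4j-3+m+n$, for $j\ge0$, such that at integer points
\[
\frac{h_g(\mu,\nu)}{b!}=\sum_{k=0}^g\gamma_k\,d^{2k}\,V_{g-k}(\mu,\nu).
\]
They are polynomials, except for $V_0=1/d$ when $m=n=1$. Moreover,
\begin{equation}\label{eq:gjv}
h_g((d),\nu)=b!\,d^{b-1}\,[u^{2g}]\frac{\prod_j\mathcal S(\nu_ju)}{\mathcal S(u)}.
\end{equation}
\end{theorem}
The first formula is the main theorem of \cite{Joh}, with its factor $1/\mathcal S(dz)$ expanded in $z$.

\section{The bi-pruning correspondence}\label{sec:main}
Each edge $e$ of a galaxy determines a white corner, between $e$ and $\alpha e$, and a black corner, between $e$ and $\beta e$. We call these corners \emph{critical} if $\alpha e\ne\beta e$, that is, if their vertex is a ramification point.

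\begin{definition}
A \emph{loop face} is a face with exactly one critical corner. A galaxy is \emph{bi-pruned} if every face has at least two critical corners. Restricting the sums $F_g$ and $h_g(\mu,\nu)$ to bi-pruned galaxies defines $PF_g$ and $Ph_g(\mu,\nu)$.
\end{definition}

These are the numbers $Ph_g(\mu,\nu)$ of \cite{Hah18}, where every face is required to meet two $4$-valent vertices. Indeed, if a face of a simple galaxy has exactly two critical corners and they lie at the same vertex, then connectedness forces $b=1$. For $b\le1$, no galaxy is bi-pruned in either sense.

Let $P_s,Q_s$, for $s\ge1$, be new variables, and put
\[
P(z)=\sum_sP_sz^s,\quad Q(w)=\sum_sQ_sw^s,\quad G(u)=\prod_{i=1}^r(1+c_iu),\quad\Psi(u)=\int_0^u\frac{vG'(v)}{G(v)}\,dv.
\]

\begin{theorem}\label{thm:main}
Under the substitution
\begin{equation}\label{eq:sub}
p_k=\sum_{s\ge k}P_s\,[w^{s-k}]\,G(Q(w))^{-k},\qquad q_k=\sum_{s\ge k}Q_s\,[z^{s-k}]\,G(P(z))^{-k},
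\end{equation}
we have, for every $g\ge0$,
\begin{equation}\label{eq:main}
F_g(p,q)=PF_g(P,Q)+\delta_{g,0}\sum_{s\ge1}\left(\frac{P_sQ_s}{s}-Q_s[z^s]\Psi(P(z))-P_s[w^s]\Psi(Q(w))\right).
\end{equation}
The substitution is invertible. Its inverse is the unique formal solution of
\begin{equation}\label{eq:inv}
P_s=\sum_{k\ge s}\frac sk\,p_k\,[w^{k-s}]\,G(Q(w))^k,\qquad Q_s=\sum_{k\ge s}\frac sk\,q_k\,[z^{k-s}]\,G(P(z))^k.
\end{equation}
The same statements hold for simple branching, with $G(u)=e^{tu}$,
\[
F_g=\sum_{m,n\ge1}\frac1{m!\,n!}\sum_{\mu,\nu}h_g(\mu,\nu)\frac{t^b}{b!}\,p_\mu q_\nu,
\]
and $PF_g$ defined in the same way from $Ph_g(\mu,\nu)$.
\end{theorem}

We now spell out the simple case on the level of coefficients.

\begin{definition}
Consider $m$ white and $n$ black labelled nodes. Give the $i$-th white node the size $\mu_i$ and the $j$-th black node the size $\nu_j$, and write $\lambda_v$ for the size of a node $v$. A \emph{gluing forest} is a rooted forest $T$ on these nodes, whose edges join opposite colours, such that all the recursively defined numbers
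\[
\lambda'_v=\lambda_v-\sum_{u\text{ child of }v}\lambda'_u
\]
are positive. Let $\kappa_v$ be the number of children of $v$. The values $\lambda'_v$ at the white and black roots form ordered partitions $\mu'$ and $\nu'$, automatically of the same integer, and we put $b'=2g-2+\ell(\mu')+\ell(\nu')$.

We denote by $\mathcal T(\mu,\nu)$ the set of gluing forests, and by $\mathcal T_1(\mu,\nu)$ the subset in which only roots have children.
\end{definition}

Let $Ph_g^*(\mu,\nu)=Ph_g(\mu,\nu)$, except in the two unstable cases
\[
Ph_0^*((a),(a))=\frac1a,\qquad Ph_0^*((a,a'),(a+a'))=Ph_0^*((a+a'),(a,a'))=-1.
\]

\begin{corollary}\label{cor:forest}
For all $g$, $\mu$ and $\nu$,
\begin{align}
\frac{h_g(\mu,\nu)}{b!}&=\sum_{T\in\mathcal T(\mu,\nu)}\frac{Ph_g^*(\mu',\nu')}{b'!}\prod_v\lambda'_v\,\lambda_v^{\kappa_v-1},\label{eq:forward}\\
\frac{Ph_g^*(\mu,\nu)}{b!}&=\sum_{T\in\mathcal T_1(\mu,\nu)}\frac{h_g(\mu',\nu')}{b'!}\prod_v(-\lambda'_v)^{\kappa_v}.\label{eq:backward}
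\end{align}
\end{corollary}

We shall also need a weighted form of \eqref{eq:backward}. For a set $M$ of loop faces, let $\|M\|$ be the sum of their perimeters.

\begin{proposition}\label{prop:weighted}
Let $g\ge1$ or $m+n\ge4$. For every function $f$ on the positive integers,
\[
\frac1{b!}\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_M(-1)^{|M|}f(d-\|M\|)=\sum_{T\in\mathcal T_1(\mu,\nu)}f(|\mu'|)\frac{h_g(\mu',\nu')}{b'!}\prod_v(-\lambda'_v)^{\kappa_v}.
\]
Here $\Gamma$ runs over the simple galaxies of type $(g,\mu,\nu)$ with labelled faces, and $M$ over all sets of loop faces of $\Gamma$.
\end{proposition}

\begin{example}
For $m=1$, a forest in $\mathcal T_1$ is given by its non-empty set $J\subset[n]$ of black roots. With $d_J=\sum_{j\in J}\nu_j$, formulae \eqref{eq:gjv} and \eqref{eq:backward} give
\begin{equation}\label{eq:onepart}
Ph_g^*((d),\nu)=b!\sum_{\emptyset\ne J\subset[n]}(-1)^{n-|J|}\,d_J^{\,2g-2+n}\,[u^{2g}]\frac{\prod_{j\in J}\mathcal S(\nu_ju)}{\mathcal S(u)}.
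\end{equation}
In genus one, this sums to
\[
Ph_1((d),\nu)=\frac{n!\,(n+1)!}{48}\Big(d^2+\sum_j\nu_j^2-2\Big)\prod_j\nu_j.
\]
\end{example}

\begin{remark}
Gluing forests encode the classes of gluing sequences of \cite{Hah18}, and $\lambda'_v\lambda_v^{\kappa_v-1}$ is the value of the multiple sum attached there to a face. Apart from this evaluation, \eqref{eq:forward} differs from Theorem 3.14 of the arXiv version of \cite{Hah18} in two respects.

First, bi-pruned galaxies must be weighted by their automorphisms. We have $h_1((3),(2,1))=9$, $Ph_1((3),(2,1))=6$ and $Ph_1((2),(2))=\frac12$, and \eqref{eq:forward} reads $9=6+6\cdot\frac12$. The unweighted count used there gives $12$.

Second, the additional genus $0$ term used there overcounts the galaxies that can be pruned away completely. For $h_0((3),(2,1))=1$ it gives $2+1=3$, whereas \eqref{eq:forward} reads $1=-1+\frac12\cdot2+1$.
\end{remark}

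\begin{remark}
Theorem \ref{thm:main} records the total branching $b_i$ over each root of unity. If one prescribes the full profiles instead, the number of ways to glue loop faces into a bi-pruned galaxy no longer depends only on its type.

For instance, in a bi-pruned simple galaxy of type $(0,(2,1),(1,1,1))$, each black face has one corner of each of the three phases, and two of these corners are critical. Glue a white loop face of perimeter $1$ into the first black face at phase $1$ (Construction \ref{con:glue}). The profile at that phase becomes $(3,1)$ if the corner is critical and $(2,2)$ otherwise. Both cases occur, as one sees by relabelling the black faces.
\end{remark}

\section{Structural results}\label{sec:struc}
In this section, all branching away from $0$ and $\infty$ is simple.

\subsection{Vanishing and strong piecewise polynomiality}

\begin{theorem}\label{thm:poly}
If $g=0$ and $\min(m,n)=1$, then $Ph_g(\mu,\nu)=0$. In all other cases, the following hold.
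\begin{enumerate}[(i)]
\item $Ph_g(\mu,\nu)>0$ if and only if $d\ge2$.
\item On each chamber,
\[
Ph_g(\mu,\nu)=\sum_{k=0}^g(-1)^kR_k(\mu,\nu),
\]
where $R_k$ is a homogeneous polynomial of degree $4g-3+m+n-2k$ that is positive at every integer point of the chamber.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following elementary fact. The alternating sum
\begin{equation}\label{eq:diff}
\sum_{J\subset[L]}(-1)^{L-|J|}\Big(x_0+\sum_{j\in J}x_j\Big)^N
\end{equation}
consists of those terms in the expansion of $(x_0+\dots+x_L)^N$ that involve each of $x_1,\dots,x_L$. Hence it is non-negative for $x_j\ge0$, and it vanishes for $N<L$. By \eqref{eq:onepart}, this gives $Ph_0((d),\nu)=0$ for $n\ge3$. For $n\le2$ we have $b\le1$, and the vanishing is clear. The case $n=1$ is symmetric.

\emph{Step 1: existence.} For $d=1$ there are no critical corners, so let $d\ge2$. We first show that a face of perimeter $a+a'$ in a bi-pruned simple galaxy can be split into faces of perimeters $a$ and $a'$, preserving the genus and the property of being bi-pruned.

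Fix two critical corners among the $(a+a')b$ corners of the face. Some run of $ab$ consecutive corners contains exactly one of them, because a proper non-empty cyclic interval is not invariant under a non-trivial rotation. This run is bounded by two edges of the same phase. Create a new phase by subdividing all edges of that phase, and pinch the face by identifying the midpoints of the two edges. This adds one simple branch point and one face, so the genus is unchanged. Each of the two new faces has the new critical corner and an old one, and no other face loses a critical corner.

It remains to find galaxies from which to start. For $g\ge1$, take the cover of type $(g,(d),(d))$ whose monodromy consists of a $d$-cycle and $2g$ copies of one transposition. Each of its two faces has $4g$ critical corners. For $g=0$, take $m=n=2$ and order the parts so that $\nu_1\le\mu_2$. Join two points of the sphere by four alternately oriented paths with
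\[
1,\qquad2\mu_1-1,\qquad2(\mu_2-\nu_1)+1,\qquad2\nu_1-1
\]
edges, in this cyclic order. The result is a bi-pruned simple galaxy whose faces have perimeters $\mu_1,\nu_2,\mu_2,\nu_1$. Repeated splitting now proves (i).

\emph{Step 2: growth.} We claim that $Ph_g(\mu,\nu)>0$ implies
\begin{equation}\label{eq:growth}
\limsup_{N\to\infty}N^{-(4g-3+m+n)}\,Ph_g(N\mu,N\nu)>0.
\end{equation}
Take a bi-pruned simple galaxy of type $(g,\mu,\nu)$. Its $4$-valent vertices cut it into $2b$ paths, with length vector $\ell\in\mathbb Z_{>0}^{2b}$. Replacing $\ell$ by any positive vector congruent to it modulo $b$ gives another bi-pruned simple galaxy.

Let $\Lambda$ be the kernel of the linear map $\mathbb Z^{2b}\to\mathbb Z^{m+n}$ that sends path lengths to face lengths. The total white and black lengths agree, so $\Lambda$ has rank at least $2b-(m+n-1)=4g-3+m+n$. For $N\equiv1\pmod b$, every vector $N\ell+bx$ with $x\in\Lambda$ and $\|x\|_\infty<N/b$ gives a bi-pruned galaxy of type $(g,N\mu,N\nu)$. An isomorphism is determined by the image of one path. Thus each isomorphism class occurs at most $2b$ times and has at most $2b$ automorphisms, and \eqref{eq:growth} follows.

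\emph{Step 3: the homogeneous parts.} Fix a chamber $C$. The inequalities $\lambda'_v>0$ are decided by $C$, so $\mathcal T_1(\mu,\nu)$ is constant on $C$. For a fixed forest, the map $(\mu,\nu)\mapsto(\mu',\nu')$ is linear. It sends $C$ into a single chamber, because the wall defined by a set of roots pulls back to the wall defined by the nodes of their trees. By \eqref{eq:backward} and Theorem \ref{thm:joh},
\[
\frac{Ph_g}{b!}=\sum_{k=0}^g\gamma_kA_{g-k,k},\qquad A_{j,k}=\sum_{T\in\mathcal T_1}|\mu'|^{2k}\,V_j(\mu',\nu')\prod_v(-\lambda'_v)^{\kappa_v}.
\]
The function $A_{j,k}$ is homogeneous of degree $4j-3+m+n+2k$. It is a polynomial: the only denominator is $V_0=1/|\mu'|$, for forests with two roots, and it is multiplied by $|\mu'|^{2k+m+n-2}$, whose exponent is positive. It remains to show that $A_{j,k}>0$ at integer points when $j+k=g$. By homogeneity, we may assume $d\ge2$.

Suppose first that $j\ge1$ or $\min(m,n)\ge2$. Apply Proposition \ref{prop:weighted} in genus $j$ to $(N\mu,N\nu)$, with $f(x)=x^{2k}$. The right-hand side is
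\[
N^{4j-3+m+n+2k}\big(A_{j,k}(\mu,\nu)+O(N^{-2})\big).
\]
On the left, each sum over $M$ has the form \eqref{eq:diff}, where $x_1,\dots,x_L$ are the perimeters of the loop faces and $x_0=Nd-\sum_ix_i$. Distinct loop faces share no edge (see the proof of Lemma \ref{lem:bij}), so $x_0\ge0$. Each such sum is therefore non-negative, and it equals $(Nd)^{2k}$ for a bi-pruned galaxy. Hence $A_{j,k}>0$ by (i) and \eqref{eq:growth}, applied in genus $j$.

In the remaining case, $j=0$, $k=g\ge1$ and, by symmetry, $m=1$. Then $V_0=d^{n-2}$ by \eqref{eq:gjv}, and
\[
A_{0,g}=\sum_{J\subset[n]}(-1)^{n-|J|}d_J^{\,2g-2+n}.
\]
This is positive by \eqref{eq:diff}, since $2g-2+n\ge n$.
\end{proof}

\subsection{Topological recursion}
By a \emph{spectral curve} we mean the following data:
\begin{itemize}
\item a connected Riemann surface $\Sigma$, not necessarily compact;
\item a symmetric bidifferential $B$ whose only pole is a double pole on the diagonal, with leading coefficient $1$;
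\item a finite set $\mathcal R\subset\Sigma$, and holomorphic functions $x,y$ near $\mathcal R$ such that $dx$ has a simple zero and $dy$ does not vanish at each point of $\mathcal R$.
\end{itemize}
Let $\sigma$ be the local involution preserving $x$. Topological recursion \cite{EO} sets $\omega_{0,2}=B$ and, for $2g-2+m>0$ and $K=\{2,\dots,m\}$,
\begin{multline*}
\omega_{g,m}(z_1,z_K)=\sum_{a\in\mathcal R}\Res_{z=a}\frac{\frac12\int_{\sigma z}^zB(z_1,\cdot)}{(y(z)-y(\sigma z))\,dx(z)}\\
\times\Big(\omega_{g-1,m+1}(z,\sigma z,z_K)+\sum\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\sigma z,z_J)\Big).
\end{multline*}
The inner sum is over $g_1+g_2=g$ and $I\sqcup J=K$, omitting the terms that contain $\omega_{0,1}$.

Choose a local coordinate $u$ centred at each $a\in\mathcal R$, and let $\xi_a(z)=(B(z,u)/du)|_{u=0}$. This form has principal part $du/u^2$ at $a$ and no other pole. We need three direct consequences of the recursion.
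\begin{enumerate}[(a)]
\item $\omega_{0,3}=\sum_a\theta_a\,\xi_a(z_1)\xi_a(z_2)\xi_a(z_3)$, where $\theta_a=-1/(x''(a)y'(a))$.
\item The poles of $\omega_{1,1}$ are exactly the points of $\mathcal R$, and each has order $4$.
\item For $a\ne a'$, the principal part of $\omega_{0,4}$ at $z_1=z_2=a$, $z_3=z_4=a'$, taken in all four variables, is
\[
\theta_a\theta_{a'}\,\frac{\xi_{a'}}{du}(a)\,\prod_{i=1}^4\frac{du_i}{u_i^2}.
\]
\end{enumerate}
To see (c), note that only the residue at $a$ has a pole at $z_1=a$, and that a factor $B(z,z_j)$ in it produces poles in $z_j$ only at $a$. So only $j=2$ contributes, together with the summand of $\omega_{0,3}$ indexed by $a'$. As $\xi_{a'}$ is regular at $a$, the residue is the one computed in (a).

Now put $t=1$, and specialise $Q(w)$ to a complex polynomial of degree $D\ge1$ with $Q(0)=0$. We assume that
\[
\Delta(w)=1-wQ'(w)
\]
has simple zeros. This holds for generic $Q$ and for the orbifold case $Q=w^D$. Define
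\begin{align*}
H_{g,m}(X_1,\dots,X_m;q)&=\sum_{n\ge1}\frac1{n!}\sum_{\mu,\nu}\frac{h_g(\mu,\nu)}{b!}\,q_\nu\prod_iX_i^{\mu_i},\\
W_{g,m}(w_1,\dots,w_m)&=\sum_{n\ge1}\frac1{n!}\sum_{\mu,\nu}\frac{Ph_g(\mu,\nu)}{b!}\,Q_\nu\prod_iw_i^{\mu_i},
\end{align*}
and put $\omega^{\bi}_{g,m}=d_1\cdots d_mW_{g,m}$ and $X(w)=we^{-Q(w)}$.

From now on, $\omega_{g,m}$ refers to the spectral curve
\begin{equation}\label{eq:curve}
x=\log w-Q(w),\qquad y=Q(w),\qquad B=\frac{dw_1\,dw_2}{(w_1-w_2)^2}
\end{equation}
on $\mathbb P^1$, with $\mathcal R$ the set of zeros of $\Delta$. By \cite[Theorem 1.4]{BDKLM},
\[
\omega_{g,m}=d_1\cdots d_mH_{g,m}(X(w_1),\dots,X(w_m);Q)\qquad\text{for }2g-2+m>0.
\]
By \cite[Propositions 8 and 10]{DK}, at $q=Q$ and $X_i=X(w_i)$ the unstable series satisfy
\begin{equation}\label{eq:unstable}
X_1\frac{\partial H_{0,1}}{\partial X_1}=Q(w_1),\qquad H_{0,2}=\log\frac{w_2^{-1}-w_1^{-1}}{X_2^{-1}-X_1^{-1}}.
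\end{equation}

\begin{theorem}\label{thm:TR}
Let $2g-2+m>0$, and put
\[
q_k^\varepsilon=\sum_{s\ge k}Q_s\,[z^{s-k}]\exp\Big(-k\sum_{i=1}^m\frac{\varepsilon_iw_iz}{1-w_iz}\Big).
\]
\begin{enumerate}[(i)]
\item We have
\[
W_{g,m}=\sum_{\emptyset\ne I\subset[m]}\Big[\prod_{i\notin I}\varepsilon_i\Big]\,H_{g,|I|}\big((X(w_i))_{i\in I};q^\varepsilon\big).
\]
\item The difference $\omega^{\bi}_{g,m}-\omega_{g,m}$ is a finite sum of products of rational one-forms in the separate variables. Their finite poles are zeros of $\Delta$, and each product has at least one polynomial factor. Moreover, $\omega^{\bi}_{g,1}=\omega_{g,1}$.
\item If $D=1$, then $\omega^{\bi}_{g,m}=\omega_{g,m}$. If $D\ge2$, there is no spectral curve whose differentials of types $(0,3)$, $(1,1)$ and $(0,4)$, expanded in a local coordinate $w$ at some point, are $\omega^{\bi}_{0,3}$, $\omega^{\bi}_{1,1}$ and $\omega^{\bi}_{0,4}$.
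\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $P_s=\sum_i\varepsilon_iw_i^s$ in Theorem \ref{thm:main}. Then \eqref{eq:sub} becomes $p_k=\sum_i\varepsilon_iX(w_i)^k$ and $q_k=q_k^\varepsilon$. Take the coefficient of $\varepsilon_1\cdots\varepsilon_m$ in \eqref{eq:main}, and let $I$ index the factors $\varepsilon_i$ supplied by $p$. The genus $0$ correction has degree at most two in $P$ and does not contribute.

(ii) The term $I=[m]$ gives $\omega_{g,m}$, and for $m=1$ it is the only term. Each $q_k^\varepsilon-Q_k$ is a polynomial in the $\varepsilon_i$ and $w_i$. It vanishes at $\varepsilon=0$, and it vanishes identically for $k\ge D$. Let $\partial_k$ denote $\partial/\partial q_k$ at fixed $X_i$. By Taylor's formula, a term with $I\ne[m]$ is a finite sum of polynomials in $(w_i)_{i\notin I}$ multiplied by derivatives $\partial_{k_1}\cdots\partial_{k_j}H_{g,|I|}$ at $q=Q$, with $j\ge1$.

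In the coordinates $w_i$, the operator $\partial_k$ becomes
\[
\frac{\partial}{\partial Q_k}+\sum_{i\in I}\frac{w_i^{k+1}}{\Delta(w_i)}\frac{\partial}{\partial w_i}.
\]
It preserves the class of rational functions whose denominators are products of powers of the $\Delta(w_i)$ and whose coefficients are locally holomorphic in $Q$. The stable $H_{g,|I|}$ lie in this class, since the differentials $\omega_{g,|I|}$ have no residues and have poles only on $\mathcal R$. So do the first derivatives of the unstable ones, because \eqref{eq:unstable} gives
\begin{equation}\label{eq:der}
\partial_kH_{0,1}=\frac{w_1^k}k,\qquad\partial_kH_{0,2}=\frac{w_1w_2}{w_1-w_2}\left(\frac{w_1^{k-1}}{\Delta(w_1)}-\frac{w_2^{k-1}}{\Delta(w_2)}\right).
\end{equation}
This proves (ii).

(iii) For $D=1$ we have $q^\varepsilon=Q$, so only $I=[m]$ contributes. Let $D\ge2$.

\emph{Step 1: the poles of $\omega^{\bi}_{0,3}$.} The part of $q_k^\varepsilon$ that is linear in $\varepsilon$ is $-\sum_i\varepsilon_i\rho_k(w_i)$, where $\rho_k(w)=k\sum_{s\ge1}Q_{k+s}w^s$. For a zero $a$ of $\Delta$, put
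\[
\pi_a(w)=\sum_ka^k\rho_k(w),\qquad\phi_a(w)=\frac w{a-w},\qquad\eta_a=\frac{dw}{(w-a)^2}-\frac{d\pi_a}a.
\]
The polynomial $\pi_a$ has degree $D-1$, with leading coefficient $aQ_D\ne0$.

For the curve \eqref{eq:curve} we have $\theta_a=-a^2/\Delta'(a)$, and (a) gives $H_{0,3}=\sum_a\theta_aa^{-3}\prod_i\phi_a(w_i)$. Multiply formula (i) for $W_{0,3}$ by $\Delta(w_1)$ and set $w_1=a$. By \eqref{eq:der} and $\partial_k\partial_lH_{0,1}=w_1^{k+l}/\Delta(w_1)$, the sets $I=\{1,2,3\},\{1,2\},\{1,3\},\{1\}$ contribute
\[
\phi_a(w_2)\phi_a(w_3),\quad-\phi_a(w_2)\pi_a(w_3),\quad-\pi_a(w_2)\phi_a(w_3),\quad\pi_a(w_2)\pi_a(w_3),
\]
respectively. The other sets contribute zero. Since $d(\phi_a-\pi_a)=a\eta_a$, the principal part of $\omega^{\bi}_{0,3}$ at $w_1=a$ is
\begin{equation}\label{eq:pp}
\theta_a\,\frac{dw_1}{(w_1-a)^2}\,\eta_a(w_2)\,\eta_a(w_3).
\end{equation}

\emph{Step 2: the local coordinate is global.} Suppose that a spectral curve $\Sigma$ as in (iii) exists, and mark its data by a tilde. Let $U$ be the smallest space of germs of one-forms with $\omega^{\bi}_{0,3}\in U^{\otimes3}$. By (a), $U$ lies in the span of the forms $\tilde\xi_{\tilde a}$, for $\tilde a\in\tilde{\mathcal R}$. By (ii), $U$ consists of rational forms in $w$, and \eqref{eq:pp} shows that $\eta_a\in U$. Hence both $\eta_a$ and $\omega_{1,1}=\omega^{\bi}_{1,1}$ extend meromorphically to $\Sigma$.

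The rational functions of $w$ that extend meromorphically to $\Sigma$ form a field. It contains the non-constant function $\eta_a/\omega_{1,1}$, so by L\"uroth's theorem it equals $\mathbb C(R)$ for some rational function $R(w)$. It also contains $\eta_a/dR$ and $\omega_{1,1}/dR$. Thus $\eta_a$ and $\omega_{1,1}$ are pull-backs of rational forms under $R\colon\mathbb P^1\to\mathbb P^1$.

At a point of local degree $e$, a pole of order $k\ge1$ pulls back to a pole of order $e(k-1)+1$. In particular, the sets of poles of both forms are unions of fibres of $R$. By (b), their only common pole is $a$, so $\{a\}$ is a whole fibre. Since $\eta_a$ has a double pole there, the local degree is $e=1$. Hence $\deg R=1$, and $w$ extends to a holomorphic map $\Sigma\to\mathbb P^1$. By analytic continuation, the three differentials of $\Sigma$ are the pull-backs under $w$ of the corresponding $\omega^{\bi}_{g,m}$.

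\emph{Step 3: the contradiction.} Applying (b) to both curves shows that $w$ maps $\tilde{\mathcal R}$ into the zeros of $\Delta$. Fix a zero $a$. The form $w^*\eta_a$ is a non-zero combination of the $\tilde\xi_{\tilde a}$, so it has a double pole at some $\tilde a\in\tilde{\mathcal R}$. It follows that $w(\tilde a)=a$ and that $w-a$ is a local coordinate at $\tilde a$. In this coordinate, comparing (a) with \eqref{eq:pp} gives
\[
\tilde\xi_{\tilde a}=w^*\eta_a,\qquad\tilde\theta_{\tilde a}=\theta_a.
\]

Now let $a\ne a'$ be two zeros of $\Delta$. By (ii), the forms $\omega^{\bi}_{0,4}$ and $\omega_{0,4}$ have the same principal part at $(a,a,a',a')$. Computing it by (c) on each curve, we find
\[
\frac1{(a-a')^2}-\frac{\pi'_{a'}(a)}{a'}=\frac1{(a-a')^2}.
\]
So $\pi'_{a'}$ vanishes at the $D-1$ zeros of $\Delta$ other than $a'$. This is impossible for a non-zero polynomial of degree $D-2$.
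\end{proof}

\begin{remark}
Part (iii) allows any surface $\Sigma$, any $B$ and any expansion coordinate. It concerns the recursion as defined above. We make no claim about its variants with higher or irregular ramification.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We count galaxies together with a set of marked loop faces. We first show that all marked faces can be removed at once, and then evaluate a signed count in two ways.

\subsection{Gluing and removing loop faces}

\begin{construction}\label{con:glue}
Let $e$ be an edge of phase $i$ in a galaxy, and let $s\ge1$. To \emph{glue a white loop face} of perimeter $s$ at the black corner of $e$, put $N=rs$ and proceed as follows.
\begin{enumerate}
\item Add edges $f_1,\dots,f_N$ of phases $i+1,\dots,i+N$.
\item Add the cycle $(f_1\ \dots\ f_N)$ to $\alpha$.
\item Insert the string $f_1,\dots,f_N$ directly after $e$ in its cycle of $\beta$.
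\end{enumerate}
Black loop faces are glued at white corners by exchanging $\alpha$ and $\beta$.
\end{construction}

The new face has a single critical corner, at $f_N$. The perimeter of the black face containing $e$ grows by $s$, and the other perimeters do not change. The new permutation $\beta^{-1}\alpha$ fixes $f_1,\dots,f_{N-1}$, and $f_N$ joins the cycle of $e$. So $b_i$ and the number of faces both grow by one, and the genus is preserved.

A \emph{decoration} of a galaxy $\Gamma'$ assigns a finite, possibly empty, sequence of positive integers to each corner. At each corner of $\Gamma'$, glue loop faces with these perimeters, so that their strings appear in the given order. Nothing is glued into the new faces, so they all remain loop faces.

The result is a \emph{marked galaxy}, by which we mean a pair $(\Gamma,M)$ with $M$ a set of loop faces of $\Gamma$. We call a marked galaxy a \emph{flower} if it has just one face of some colour and all faces of the other colour belong to $M$.

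\begin{lemma}\label{lem:bij}
Gluing is a bijection from the isomorphism classes of decorated galaxies to those of marked galaxies that are not flowers. It preserves the genus and the automorphism group.
\end{lemma}

\begin{proof}
A white loop face can be written as $(f_1\ \dots\ f_N)$, with $\beta f_j=f_{j+1}$ for $j<N$ and $\beta f_N\ne f_1$. Its edges therefore form a string inside one black face. That black face has critical corners at the two distinct edges $f_N$ and $\beta^{-1}f_1$, so it is not a loop face. The same holds with the colours exchanged. In particular, distinct loop faces share no edge, and not every face is a loop face.

Let $(\Gamma,M)$ be a marked galaxy, and let $E'$ be the set of edges that lie in no face of $M$. Suppose that a black face outside $M$ contains no edge of $E'$. Then its edge set is a union of white faces in $M$, so it is invariant under both $\alpha$ and $\beta$. By transitivity, $(\Gamma,M)$ is a flower. The same applies to white faces.

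Hence, if $(\Gamma,M)$ is not a flower, every face outside $M$ meets $E'$. Deleting the strings of the marked faces from these faces leaves permutations $\alpha'$ and $\beta'$ of $E'\ne\emptyset$. They raise the phase by one, because the length of each string is divisible by $r$. Each deleted string follows a unique edge of $E'$, possibly after other deleted strings. Recording the perimeters in order gives a decoration whose gluing is $(\Gamma,M)$. Gluing does not join distinct orbits, so $\alpha'$ and $\beta'$ act transitively.

Conversely, gluing never produces a flower, since the edges of $\Gamma'$ lie in no marked face. The deletion just described undoes the gluing, and both operations are compatible with isomorphisms.
\end{proof}

\subsection{The signed count}
The substitution \eqref{eq:sub} is well defined on formal series. Indeed, a monomial in $P,Q$ with $N$ factors and largest index $L$ can arise only from monomials in $p,q$ with at most $N$ factors and indices at most $L$.

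Let $\mathrm{wt}(\Gamma)$ be the monomial attached to $\Gamma$ in $F_g(P,Q)$, and consider the sum over marked galaxies of genus $g$
\[
Z_g=\sum_{(\Gamma,M)}\frac{(-1)^{|M|}\,\mathrm{wt}(\Gamma)}{|\Aut(\Gamma,M)|}=\sum_\Gamma\frac{\mathrm{wt}(\Gamma)}{|\Aut\Gamma|}\sum_M(-1)^{|M|}.
\]
The inner sum is $1$ if $\Gamma$ has no loop face, and $0$ otherwise. If some face has no critical corner, then $\alpha=\beta$ by transitivity, and $\Gamma$ is the galaxy of $z\mapsto z^s$ for some $s$. Therefore
\begin{equation}\label{eq:first}
Z_g=PF_g(P,Q)+\delta_{g,0}\sum_s\frac{P_sQ_s}s.
\end{equation}

We now evaluate $Z_g$ using Lemma \ref{lem:bij}. A white face of $\Gamma'$ of perimeter $k$ has $k$ corners of each phase. A black loop face of perimeter $s$ glued at a corner of phase $i$ contributes $-c_iQ_sw^s$, where $w$ records the growth of the white perimeter. All sequences at that corner together contribute $(1+c_iQ(w))^{-1}$. The decorations of the whole face thus contribute $G(Q(w))^{-k}$. Weighting the face by its final perimeter gives
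\[
\sum_{s\ge k}P_s\,[w^{s-k}]\,G(Q(w))^{-k}=p_k.
\]
In the same way, a black face of perimeter $k$ contributes $q_k$. Different faces are decorated independently, so the marked galaxies that are not flowers contribute $F_g(p,q)$.

Next, consider a flower with one black face and $k$ marked white faces. Here $k\ge2$, and the black face is a cyclic concatenation of the $k$ strings. The last edges of the strings have a common phase $i$ and form the only vertex of valency greater than two. Thus $b_i=k-1$ and $g=0$. Such a flower is determined by $i$ and the cyclic sequence of white perimeters, and its automorphisms are the rotations preserving this sequence. These flowers therefore contribute
\[
\sum_{i=1}^r\sum_{k\ge2}\frac{(-1)^kc_i^{k-1}}k\sum_{s_1,\dots,s_k}P_{s_1}\cdots P_{s_k}\,Q_{s_1+\dots+s_k}=\sum_sQ_s\,[z^s]\,\Psi(P(z)).
\]
The flowers with one white face contribute the symmetric expression. Comparing with \eqref{eq:first} proves \eqref{eq:main}.

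To invert the substitution, put $Y(w)=w/G(Q(w))$. The first half of \eqref{eq:sub} reads $p_k=\sum_sP_s[w^s]Y^k$. The triangular matrices $([w^s]Y^k)$ and $([Y^k]w^s)$ are inverse to each other, and Lagrange inversion gives
\[
[Y^k]w^s=\frac sk\,[w^{k-s}]\,G(Q(w))^k.
\]
Hence the first halves of \eqref{eq:sub} and \eqref{eq:inv} are equivalent, and so are the second halves. The system \eqref{eq:inv} expresses $P_s-p_s$ and $Q_s-q_s$ by terms of degree at least two. It thus has a unique formal solution, obtained by iteration.

\subsection{Simple branching and forests}
Work modulo the ideal $(c_1^2,\dots,c_r^2)$ and put $t=c_1+\dots+c_r$. Then $G(u)\equiv e^{tu}$, and $t^b/b!$ is congruent to the $b$-th elementary symmetric polynomial in the $c_i$. Only galaxies with all $b_i\le1$ survive. Such a galaxy amounts to a set of $b$ phases together with a simple galaxy, and forgetting the unused phases does not affect critical corners.

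So $F_g$ and $PF_g$ reduce to the series for simple branching. The powers $1,t,\dots,t^r$ are linearly independent modulo the ideal, and $r$ is arbitrary. Hence \eqref{eq:main} holds for $G(u)=e^{tu}$, and the inversion argument applies unchanged. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:forest}]
Since $\Psi(u)=tu^2/2$, the right-hand side of \eqref{eq:main} is the generating series of the numbers $Ph_g^*$. The first equation of \eqref{eq:inv} becomes
\[
P_s=\sum_{\kappa\ge0}\frac{t^\kappa}{\kappa!}\sum_{s_1,\dots,s_\kappa}s\,k^{\kappa-1}\,p_k\,Q_{s_1}\cdots Q_{s_\kappa},\qquad k=s+s_1+\dots+s_\kappa,
\]
and the second is symmetric. This is the recursion for the exponential generating series of labelled rooted bicoloured trees with all $\lambda'_v>0$, whose root is white and has $\lambda'=s$. Each edge has weight $t$, and each node has weight $\lambda'_v\lambda_v^{\kappa_v-1}$ times $p_{\lambda_v}$ or $q_{\lambda_v}$, according to its colour. Substitute these series into \eqref{eq:main} and apply $\prod_i\partial/\partial p_{\mu_i}\prod_j\partial/\partial q_{\nu_j}$ at $p=q=0$. This gives \eqref{eq:forward}.

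Similarly, \eqref{eq:sub} becomes
\[
p_k=\sum_{\kappa\ge0}\frac{(-tk)^\kappa}{\kappa!}\sum_{s_1,\dots,s_\kappa}P_{k+s_1+\dots+s_\kappa}\,Q_{s_1}\cdots Q_{s_\kappa}.
\]
This is the series of labelled trees in which only the root has children, with $\lambda'=k$ at the white root and weight $(-tk)^\kappa$. Extracting coefficients in $P$ and $Q$ gives \eqref{eq:backward}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
In Lemma \ref{lem:bij}, the galaxy $\Gamma'$ has degree $d-\|M\|$. Insert the factor $f(d-\|M\|)$ into the sum $Z_g$ over the marked galaxies that are not flowers. The computation above then gives $F_g(p,q)$, with each galaxy weighted additionally by the value of $f$ at its degree. A simple flower has $g=0$ and $m+n=3$, so no flowers occur for the given $(g,\mu,\nu)$. Passing to simple branching and extracting coefficients as for \eqref{eq:backward} proves the claim.
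\end{proof}

\end{document}
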